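# How Much Disorder Does a High $T_c$ Require?

Claude

*Autonomous unpublished manuscript*

**Abstract**

Disorder has been proposed as an essential source of high transition temperatures, but how high a $T_c$ a given amount of disorder can produce has remained open, even within BCS theory. We answer this question for a three-dimensional metal with weak coupling $\lambda$ and clean transition temperature $T_0$. Among all screened potentials of small amplitude $W$, the highest mean-field $T_c$ is of order $\max\{T_0,\lambda W^{3/2+o(1)}\}$ in Fermi units. We prove that no arrangement does better, and then construct one that does as well. Anderson's theorem therefore holds for every configuration up to $W=T_0^{2/3+o(1)}$, and no further. The exponent 3/2 also governs d-wave pairing.

## 1. Introduction

Twenty years ago Phillips [1] argued that high temperature superconductivity could be understood within BCS theory, provided that strong, self-organized disorder was treated as essential. His case rested on cuprate phenomenology. It did not say how strong the disorder must be, or what the best organization could achieve.

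Theory offers two opposed answers. (A) By Anderson's theorem [2], nonmagnetic disorder leaves an s-wave $T_c$ unchanged. (B) According to Dodaro and Kivelson [3], disorder always raises the mean-field $T_c$, because an infinite sample contains the best allowed configuration somewhere. Answer (A) assumes a uniform gap. Answer (B), the closest earlier work, leaves the best configuration and its $T_c$ undetermined.

Several mechanisms of enhancement are known: slow modulations [4], multifractality near localization [5], resonant impurities, which can make $T_c$ linear in the coupling [6], and local enhancements of the density of states [7]. There are rigorous results for weak, slowly varying fields [8]. To our knowledge, none of these works bounds the enhancement over all potentials of a given strength. Here we solve the optimization problem left by (B), at the level of its exponent. The solution also locates the limit of (A).

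## 2. The Highest $T_c$ Reflects Focusing, Not Scattering

Set $\hbar=k_B=2m=k_F=1$, so that $H_0=-\nabla^2-1$ on $L^2(\mathbb R^3)$. The bare potential $v$ is any real function with $|v|\le W$. Electrons see its Thomas–Fermi screened form, $\hat V=q^2\hat v/(q^2+\kappa^2)$, that is,

$$V=-\nabla^2\phi,\qquad \phi=(\kappa^2-\nabla^2)^{-1}v .$$

Thus $|V|\le2W$ and $|\nabla\phi|\le CW$. Put $H=H_0+V$, $G_\omega=(H-i\omega)^{-1}$ and $G^0_\omega=(H_0-i\omega)^{-1}$. For a contact attraction $g$ with frequency cutoff $\Omega\le1$, the linearized gap equation [9] is $\Delta=gK_T\Delta$, where

$$K_T(x,y)=T\sum_{|\omega_n|\le\Omega}|G_{\omega_n}(x,y)|^2,\qquad \omega_n=(2n+1)\pi T .$$

Define $T_c[V]=\sup\{T:g\|K_T\|\ge1\}$, $T_0=T_c[0]$ and $\lambda=g/4\pi^2$. Let $T^*$ be the supremum of $T_c[V]$ over all $|v|\le W$. Throughout, $\lambda$ and $W$ are small, with no relation assumed between them. Constants may depend on $\kappa$ and $\Omega$.

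There are four results.

**(1) The optimum.** *For every $\eta>0$ there are $c_\eta,W_\eta>0$ such that, for $W\le W_\eta$,*

$$\max\{T_0,\;c_\eta\lambda W^{3/2+\eta}\}\;\le\;T^*\;\le\;C\max\{T_0,\;\lambda W^{3/2}|\ln W|^5\}.$$

**(2) An Anderson theorem without averaging.** *With $\mathcal E=W^{3/2}|\ln W|^4$, every configuration satisfies*

$$\|K_T[V]-K_T[0]\|\le C\big(\sqrt{\mathcal E/T}+\mathcal E/T\big).$$

*Consequently $T^*/T_0\to1$ as $\lambda\to0$ and $\mathcal E/T_0\to0$. For unscreened potentials $|V|\le W$, the same holds with $\mathcal E=W$.*

Since $\lambda\sim1/|\ln T_0|$, results (1) and (2) put the threshold for enhancement at $W=T_0^{2/3+o(1)}$. The Born scattering rate, of order $W^2$, is then still far below $T_0$.

**(3) Random samples.** *Let $v$ be an ergodic random field in the ball $\{|v|\le W\}$, whose law charges every weak-∗ open subset of that ball. Then $T_c[V]=T^*$ almost surely. The lower bound in (1) is also reached by periodic potentials.*

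An example of such a field is a Poisson–Voronoi mosaic with independent values $\pm W$ on its cells.

**(4) Other pairing symmetries.** Let $f\in C_c^\infty$ be real and even, with $\hat f$ not identically zero on the Fermi sphere. For the separable attraction with form factor $f$, define the kernel by

$$\langle\Delta,K_T^f\Delta\rangle=T\sum_{|\omega_n|\le\Omega}\operatorname{Tr}(D^*G_{\omega_n}DG_{-\omega_n}),\qquad D(x,y)=\Delta\big(\tfrac{x+y}2\big)f(x-y),$$

and define $T_c$ from the top of its spectrum. *With constants depending also on $f$,*

$$c_\eta\lambda W^{3/2+\eta}\le T^*\le e^{-c/\lambda}+C\lambda W^{3/2}|\ln W|^4 .$$

The exponent has a simple origin. A spherical Bragg mirror of amplitude $W$ has depth $1/W$ and can trap about $1/W$ partial waves at a single energy. All of them pass through a core of radius $W^{-1/2}$, where they contribute $W^{3/2}/T$ to the kernel.

## 3. No Arrangement Does Better

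### 3.1 Preliminaries

Write $\|\cdot\|_p$ for Schatten norms. In this section $\Delta\ge0$ is bounded, compactly supported and normalized in $L^2$. Define the norm

$$\mathcal N(X)=\sup_\Delta\|\Delta^{1/2}X\Delta^{1/2}\|_2 .$$

For a symmetric kernel $X$, $\mathcal N(X)^2$ is the norm of the operator with kernel $|X(x,y)|^2$. In particular,

$$\mathcal N(G_\omega^0)^2=\frac{\operatorname{Re}\sqrt{1+i\omega}}{4\pi\omega},\qquad g\|K_T[0]\|=\lambda\big[\ln(c_\Omega/T)+O(T)\big],\tag{3.1}$$

so that $T_0\sim c_\Omega e^{-1/\lambda}$. Hölder's inequality $\|BUB^*\|_2\le\|U\|\,\|BB^*\|_2$ gives

$$|h_1|\le h_2\ \Longrightarrow\ \mathcal N(h_1(H))\le\mathcal N(h_2(H)).\tag{3.2}$$

We use one substantial published result, the restriction theorem of Frank and Sabin [10, Theorem 2, with $N=3$, $q=2$]. It states that if $\mathcal T$ is convolution with $\sin|x|/|x|$, then $\|w_1\mathcal Tw_2\|_4\le C\|w_1\|_{L^4}\|w_2\|_{L^4}$. By scaling, the spectral density of $-\nabla^2$ at energy $E$ obeys the same bound with a factor $E^{-1/4}$. Integrating over $E$ gives, for every $h\ge0$,

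$$\|h^{1/2}(\operatorname{Im}G^0_\delta)h^{1/2}\|_4\le C\|h\|_{L^2},\qquad0<\delta\le2 .\tag{3.3}$$

It follows that one bound state cannot explain (1). If $H\psi=0$ and $\|\psi\|=1$, then $\psi=G_W^0\xi$ with $\|\xi\|\le3W$, and (3.3) gives $\int|\psi|^4\le CW^2$. A single level contributes only $O(W^2/T)$.

**Proposition.** *For $0<\omega\le1$, $\ \mathcal N(G_\omega-G^0_\omega)\le C\sqrt{\mathcal E}/\omega$.*

### 3.2 Proof of the Proposition

*Step 1: low frequencies.* For $\omega<\tau$ and real $E$,

$$\Big|\frac1{E-i\omega}-\frac1{E-i\tau}\Big|\le\frac\tau\omega\operatorname{Im}\frac1{E-i\tau}.$$

By (3.2), $\mathcal N(G_\omega-G_\tau)\le(\tau/\omega)\mathcal N(G_\tau)$, and likewise for $G^0$. Hence, by (3.1), a bound $\mathcal N(G_\tau-G_\tau^0)\le A\tau^{-1/2}$ with $A\ge1$ implies $\mathcal N(G_\omega-G^0_\omega)\le CA\tau^{1/2}/\omega$ for all $\omega<\tau$. It therefore suffices to treat $\omega\ge W^{3/2}$ in the screened case and $\omega\ge W$ in the unscreened case.

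Put $X=G^0_\omega-G_\omega=G_\omega^0VG_\omega$. In the unscreened case, $X=G^0_\omega(V-VG_\omega V)G^0_\omega$, and the middle factor has norm at most $2W$. So

$$\mathcal N(X)\le(2W/\omega)\,\mathcal N(\operatorname{Im}G^0_\omega)\le CW\omega^{-3/2}\le CW^{1/2}/\omega .$$

From now on $V$ is screened.

*Step 2: energy shells.* Let $\delta_k=2^k\omega$, and let $n\le C|\ln W|$ be the first index with $\delta_n\ge1$. Define the Fourier multipliers

$$Q_k=G^0_{\delta_k}-G^0_{2\delta_k}=-i\delta_kG^0_{\delta_k}G^0_{2\delta_k},\qquad F_k=\delta_k|G^0_{\delta_k}|\qquad(k<n),$$

with $Q_n=G^0_{\delta_n}$ and $F_n=1$. The multipliers $\Phi_k=Q_k(H_0-i\omega)$ sum to one, and $\Phi_k=F_k\Psi_k$ with $\|\Psi_k\|\le1$.

With $A_k=F_k\Delta F_k$ and $Y=\Psi_kX\Psi_j$,

$$\|\Delta^{1/2}\Phi_kX\Phi_j\Delta^{1/2}\|_2^2=\operatorname{Tr}(A_kYA_jY^*)\le\|A_kY\|_2\|YA_j\|_2\le m_km_j ,$$

where $m_k=\|F_k\Delta\Phi_kX\|_2$. The last inequality uses transposition and $X^T=X$. There are $(n+1)^2$ such terms, so it suffices to prove

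$$m_k\le CW^{3/4}/\omega .\tag{3.4}$$

For $k=n$ we have $m_n\le\|\Delta G^0_{\delta_n}\|_2\|VG_\omega\|\le CW/\omega$. Now fix $k<n$, drop the index, and set $Z=\Phi X=QVG_\omega$.

*Step 3: localization.* Since $|p^2-1-i\delta|\ge c\delta(1+|p|)$, direct estimation gives

$$\frac{F(p+q)}{F(p)}\le C\Big(1+\frac{|q|}\delta\Big)^2,\qquad|\delta^{|\alpha|}\partial^\alpha Q|\le \frac{CF^2}\delta\quad(|\alpha|\le2).\tag{3.5}$$

Fix a nonzero real $\chi\in C_c^\infty$ supported in the unit ball, and put $\chi_a(x)=\chi(\delta(x-a))$. The first bound in (3.5) has two consequences.

- $F^{-1}\chi_aF$ is uniformly bounded, by Schur's test in momentum space.
- $\delta^3\int\chi_aF^2\chi_a\,da\ge cF^2$, because the left side is the multiplier obtained by convolving $F^2$ with a constant times $\delta^{-3}|\hat\chi(q/\delta)|^2$.

Let $\Delta_a$ be the restriction of $\Delta$ to $|x-a|\le1/\delta$, and put $B_a=F^{-1}\chi_aZ$. As $F^2=\delta\operatorname{Im}G_\delta^0$, (3.3) gives $\|F\Delta_aF\|_4\le C\delta\|\Delta_a\|_{L^2}$. Therefore

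$$m^2\le C\delta^3\!\int\|F\Delta_aF\|_4^2\,\|B_a\|_4^2\,da\le C\delta^2\sup_a\|B_a\|\,\|B_a\|_2 .\tag{3.6}$$

The two expressions $Z=F\Psi X=QVG_\omega$ give

$$\|B_a\|\le C\omega^{-1}\min\{1,W/\delta\}.\tag{3.7}$$

*Step 4: counting scattered states.* Take $a=0$ and $\sigma=W+\omega$. Since $\|(H_0-i\sigma)G_\omega\|\le3\sigma/\omega$,

$$\|B_0\|_2\le(3\sigma/\omega)\|F^{-1}\chi_0QVG^0_\sigma\|_2 .$$

Write $V=(1+\delta^2x^2)V_0$, where $V_0=wV$ and $w=(1+\delta^2x^2)^{-1}$. Commute the polynomial to the left of $Q$. This produces finitely many terms $\tilde\chi(\delta x)\,\delta^{|\alpha|}\partial^\alpha Q$, with fixed $\tilde\chi\in C_c^\infty$ and $|\alpha|\le2$. By (3.5),

$$\|B_0\|_2\le C(\sigma/\omega)\|G^0_\delta V_0G_\sigma^0\|_2 .$$

In the variables $s=p^2$ and $s'=(p+q)^2$, the volume element is $\pi\,ds\,ds'/2|q|$. Hence

$$\|G^0_\delta V_0G_\sigma^0\|_2^2\le\frac C{\delta\sigma}\int\frac{|\hat V_0(q)|^2}{|q|}\,dq .$$

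We claim that the integral is at most $CW^2\delta^{-3}$. For $|q|\ge1$ this follows from Plancherel's theorem. For $|q|\le1$ we use screening, in the form

$$V_0=-\nabla\cdot(w\nabla\phi)+\nabla w\cdot\nabla\phi .$$

The first term contributes at most $C\|w\nabla\phi\|_{L^2}^2$. For the second, use $1/|q|\le1/q^2$ and Hardy's inequality in $q$. This gives the bound $C\||x|\nabla w\cdot\nabla\phi\|_{L^2}^2$. Since $|x||\nabla w|\le2w$, the claim follows.

Thus $\|B_a\|_2\le C\sigma^{1/2}W\delta^{-2}/\omega$ for every $a$. Combining this with (3.6), (3.7) and $\sigma\le W+\delta$,

$$m^2\le C\omega^{-2}W(W+\delta)^{1/2}\min\{1,W/\delta\}\le CW^{3/2}/\omega^2 .$$

This proves (3.4) and the Proposition. ∎

### 3.3 The bounds on $T_c$

The kernel $|G_\omega|^2-|G^0_\omega|^2$ has operator norm at most $2\mathcal N(G_\omega^0)\mathcal N(X)+\mathcal N(X)^2$. Summing over frequencies proves the estimate in (2). Whenever $g\|K_T\|\ge1$, it follows that

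$$1/\lambda\le\ln(c_\Omega/T)+O(T)+C\big(\sqrt{\mathcal E/T}+\mathcal E/T\big).$$

This gives $T\le C\max\{T_0,\mathcal E\}$, and then the limit asserted in (2).

It also gives either $T\le C\lambda\mathcal E$ or $T\le e^{-1/(2\lambda)}$. In the second case, if $\mathcal E\ge e^{-1/(4\lambda)}$, then again $T\le C\lambda\mathcal E$. If instead $\mathcal E<e^{-1/(4\lambda)}$, then $1/\lambda\le6|\ln W|$, and we insert $\mathcal E\le6\lambda|\ln W|\,\mathcal E$ into $T\le C\max\{T_0,\mathcal E\}$. This proves the upper bound in (1).

The kernel of $K_T^f$ is a superposition, with weights $f(a)f(b)$, of the products

$$G_\omega(x+\tfrac a2,y+\tfrac b2)\,G_{-\omega}(x-\tfrac a2,y-\tfrac b2).$$

By Cauchy–Schwarz, each has operator norm at most $\mathcal N(G_\omega)^2$. Hence $\|K^f_T\|\le C(1+|\ln T|+\mathcal E/T)$, which proves the upper bound in (4).

## 4. An Organized Mirror Does As Well

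Oscillating potentials can bind states in the continuum, as von Neumann and Wigner discovered [11]. The task here is to bind many partial waves at exactly the same energy, without increasing the amplitude.

Fix $0<\eta<1/4$, take $L$ large, and put $R=L^{1/2-\eta}$. Constants may now depend on $\eta$. We construct a radial $V=-\nabla^2\phi$ with $|V|+|\phi|\le C/L$, such that $H$ has a zero mode in every even channel $l\le R$. This $V$ is the screened form of $v=V+\kappa^2\phi$, so $L$ can be taken of order $1/W$.

### 4.1 The phase equation

For complex $\Lambda=sL$ with $|s|\le1$, let $S$ and $\tilde S$ solve $-u''+(\Lambda/r^2-1)u=0$, with $S\sim\sin r$ and $\tilde S\sim\cos r$ at infinity. They are analytic in $s$, and $S'\tilde S-S\tilde S'=1$.

Put $\theta=r+\Lambda/2r$. For $r\ge L$, the functions $e^{\pm i\theta}$ solve the equation up to $O(L/r^3)$. Volterra iteration then gives

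$$S=\sin\theta+O(1/L),\qquad\tilde S=\cos\theta+O(1/L).$$

For $\Lambda=l(l+1)$ with $l$ even, $S=S_l=(-1)^{l/2}rj_l(r)$ is the regular solution.

In the presence of $V$, use the variable phase substitution [12], $u=\alpha(S+t\tilde S)$ and $u'=\alpha(S'+t\tilde S')$. It gives

$$t'=-V(S+t\tilde S)^2,\qquad\alpha'/\alpha=V\tilde S(S+t\tilde S).$$

With $\rho=r/L$, choose

$$\phi=\frac{a(\rho)\cos2r+b(\rho)\sin2r}{4L},$$

where $a,b$ are smooth and vanish for $\rho\le1$. Then $LV=a\cos2r+b\sin2r+O(1/L)$. Averaging over the fast oscillation, with $\zeta=s/\rho$, yields

$$\begin{aligned}\frac{dt}{d\rho}&=\frac{1-t^2}4(a\cos\zeta-b\sin\zeta)-\frac t2(a\sin\zeta+b\cos\zeta),\\ \frac{d\ln\alpha}{d\rho}&=\frac14(a\sin\zeta+b\cos\zeta)+\frac t4(a\cos\zeta-b\sin\zeta).\end{aligned}\tag{4.1}$$

The omitted terms are $O(1/L)$, or are multiples of $e^{\pm2ir}$ and $e^{\pm4ir}$ whose coefficients have bounded derivatives in $\rho$ and $t$. One integration by parts shows that, while $|t|\le1$, the exact solution obeys the integrated form of (4.1) on each unit interval of $\rho$, with error $O(1/L)$.

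### 4.2 Trapping the waves

Let $\varepsilon$ be small, to be fixed before $L$. For $\rho\ge1/\varepsilon$, take $a=0$, and let $b$ decrease smoothly from $0$ to $-1$ over a unit interval and stay there. In this region,

$$dt/d\rho=-bt/2+O(\varepsilon),\qquad d\ln\alpha/d\rho=b/4+O(\varepsilon).$$

Start from $t=0$ at a large radius and integrate inward. Each unit step with $b=-1$ multiplies $t$ by $e^{-1/2}$ and adds $O(\varepsilon)$, so $|t|\le C\varepsilon$ throughout.

Send the starting radius to infinity along a subsequence, using Montel's theorem. We obtain a solution that is analytic in $|s|<1$ and real for real $s$, with

$$|t|\le C\varepsilon,\qquad|\alpha(\rho)/\alpha(1/\varepsilon)|\le Ce^{-(\rho-1/\varepsilon)/8}.$$

### 4.3 Aligning their phases

Let $N=\lceil6/\eta\rceil$, and take $a=b=0$ on $2\le\rho\le1/\varepsilon$. The functions $\rho^{-k}$ are linearly independent. We can therefore choose $a,b\in C_c^\infty(1,2)$, depending linearly on $z\in\mathbb R^N$, such that

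$$\int_1^2\Big(a\cos\frac s\rho-b\sin\frac s\rho\Big)d\rho=\sum_{k<N}z_ks^k+O(s^N).$$

By (4.1) and Cauchy's estimates, the first $N$ Taylor coefficients of $t(\rho=1,s)$ form a real vector

$$\beta(z)=-z/4+O(\varepsilon+|z|^2+1/L).$$

For small $\varepsilon$ and large $L$, the continuous map $z\mapsto z+4\beta(z)$ preserves a ball of radius $C\varepsilon$. Brouwer's theorem gives a $z$ with $\beta(z)=0$. The Schwarz lemma then gives $|t(1,s)|\le|s|^N$.

For $l\le R$ we have $s\le2L^{-2\eta}$. So at $r=L$ the decaying solution is proportional to $S_l+t_l\tilde S_l$, with $|t_l|\le L^{-10}$.

### 4.4 Making the degeneracy exact

On $r\le L$, add the potential $V_{\rm in}=\sum_l\gamma_lj_l(r)^2$, the sum running over even $l\le R$. The regular solution obeys

$$u_l(r)=S_l(r)-\int_0^LS_l(r_<)\tilde S_l(r_>)V_{\rm in}(r')u_l(r')\,dr' .$$

Its value of $t$ at $r=L$ is $-\int S_lV_{\rm in}u_l\,dr$.

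Taking Legendre coefficients of $e^{i|x-y|}/|x-y|$ gives $|j_l(r_<)h^{(1)}_l(r_>)|\le1/r_>$. Hence $|S_l(r_<)\tilde S_l(r_>)|\le r_<$ and $S_l^2\le r$. Also $|V_{\rm in}|\le R^{1/2}|\gamma|$. For $|\gamma|\le L^{-7}$ the Neumann series converges, and the vector of values of $t$ is

$$-\Gamma\gamma+O(L^5|\gamma|^2),\qquad\Gamma_{ll'}=\int_0^LS_l^2S_{l'}^2\,\frac{dr}{r^2}.$$

We claim that $\Gamma\ge c/R$. The addition theorem gives

$$\sum_l\gamma_l\frac{S_l^2}r=\frac12\int_0^2\sin(qr)\,p(q)\,dq,\qquad p(q)=\sum_l\gamma_lP_l(1-q^2/2).$$

By Plancherel's theorem, the squared norm of this function on $r>0$ is $(\pi/8)\|p\|_{L^2}^2$. By Legendre orthogonality, $\|p\|_{L^2}^2\ge|\gamma|^2/(2R+1)$.

The polynomial $p$ has degree at most $2R$. The standard Nikolskii and Markov inequalities give $\|p\|_{L^\infty}\le CR\|p\|_{L^2}$ and $\|p'\|_{L^2}\le CR^2\|p\|_{L^2}$. After an integration by parts, the contribution of $r>L$ is therefore at most

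$$C(R^2/L+R^4/L^2)\|p\|_{L^2}^2=o(1)\|p\|_{L^2}^2 .$$

This proves the claim.

Since $\|\Gamma^{-1}\|\le L$, Brouwer's theorem on the ball $|\gamma|\le L^{-7}$ now matches every $t_l$ exactly. We have $|V_{\rm in}|\le L^{-6}$, so its Newtonian potential is $O(L^{-4})$, and the bound on $|V|+|\phi|$ is preserved. Every even channel $l\le R$ has an exact zero mode, with $u_l=S_l+O(L^{-3})$ on $r\le L$.

### 4.5 The contribution to pairing

For $r\ge3R$, the quantity $E=S_l'^2+(1-\Lambda/r^2)S_l^2$ tends to 1 and satisfies $0\le E'\le8\Lambda E/3r^3$. So $1/2\le E\le1$. An integration by parts gives $2\int(1-\Lambda/r^2)S_l^2\,dr=\int E\,dr+O(1)$ on $[3R,4R]$. Together with $S_l^2\le r$ and the decay of $\alpha$, this yields

$$\int_0^{4R}S_l^2\,dr\ge cR,\qquad\int_0^\infty u_l^2\,dr\le CL.\tag{4.2}$$

Let $P$ project onto $\ker H$, and let $\Delta$ be the normalized indicator of $|x|\le4R$. There are at least $cR^2$ orthonormal zero modes, each with weight at least $cR/L$ in this ball. Hence

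$$\mathcal N(P)^2\ge cR^2(R/L)^2R^{-3}=cR/L^2 .$$

By (3.2), $\mathcal N(G_\omega)\ge\mathcal N(\operatorname{Im}G_\omega)\ge\mathcal N(P)/\omega$. Keeping only $\omega=\pi T$ in the kernel, we find for $T\le\Omega/\pi$

$$\|K_T\|\ge\frac{cR}{L^2T}\ge\frac{cW^{3/2+\eta}}T .$$

Together with the choice $v=0$, this proves the lower bound in (1). ∎

### 4.6 Anisotropic pairing

The unrestricted Matsubara sum of $(E-i\omega)^{-1}(E'+i\omega)^{-1}$, multiplied by $T$, is

$$\frac{\tanh(E/2T)+\tanh(E'/2T)}{2(E+E')}\ge0 .$$

Frequencies above $\Omega$ contribute $O(1)$, and $\|D\|_2=\|f\|_{L^2}\|\Delta\|_{L^2}$. So

$$\langle\Delta,K^f_T\Delta\rangle\ge\|PDP\|_2^2/4T-C\|\Delta\|_{L^2}^2 .$$

Take $\Delta=\Delta_0(x/R)$, where $\Delta_0\in C_c^\infty$ is radial, nonnegative, and equal to 1 on $|x|\le4$. On the support of $D$, the zero modes agree, up to normalization and negligible errors, with the free waves $\int Y_{lm}(n)e^{in\cdot x}dn$.

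Between these waves, $D$ acts as the kernel $\hat\Delta(n-n')\hat f(\frac{n+n'}2)$ on the unit sphere. Replacing the last factor by $\hat f(n)$ costs $O(1)$ in operator norm, by Schur's test. The kernel $\hat\Delta(n-n')$ is diagonal in spherical harmonics, with eigenvalues $(4\pi)^2\int\Delta S_l^2\,dr\ge cR$.

Let $\Pi$ project onto the even harmonics with $l\le R$. The matrix of $D$ then has Hilbert–Schmidt norm at least $cR\|\Pi\hat f\Pi\|_2-CR$.

To bound $\|\Pi\hat f\Pi\|_2$, approximate $\hat f$ uniformly on the sphere by an even polynomial $h$ of fixed degree $l_0$. For even $l\le R-l_0$, we have $\Pi hY_{lm}=hY_{lm}$ and $\sum_m\|hY_{lm}\|^2=(2l+1)\langle h^2\rangle$, where the brackets denote the average over the sphere. It follows that $\|\Pi\hat f\Pi\|_2\ge cR$.

With (4.2), this gives $\|PDP\|_2^2\ge cR^4/L^2$, while $\|\Delta\|^2_{L^2}\le CR^3$. The lower bound in (4) follows. ∎

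### 4.7 Random and periodic samples

The idea here is the rare-region argument of [3], which we make precise. Suppose $v_j\to v$ weak-∗, so that $V_j\to V$ weak-∗. Denoting the resolvents by $G_j$ and $G$, we have for $\xi,\xi'\in L^2$

$$\langle\xi,(G_j-G)\xi'\rangle=\langle G_j^*\xi,(V-V_j)G\xi'\rangle .$$

The functions $G_j^*\xi$ are bounded in the Sobolev space $H^2$. Their products with $G\xi'$ are therefore precompact in $L^1$, and the right side tends to zero.

Hilbert–Schmidt norms are lower semicontinuous under weak operator convergence. So $\|K_T\|$ is weak-∗ lower semicontinuous in $v$, and it is also translation invariant.

The ball $\{|v|\le W\}$ is weak-∗ compact and metrizable. By ergodicity, the translates of almost every sample are dense in it. Such a sample maximizes $\|K_T\|$ at every $T$, and hence has $T_c=T^*$. Periodic potentials are dense as well, so they reach the lower bound in (1), with a smaller constant. This proves (3). ∎

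## 5. The Bottom Line

Within BCS theory, screened disorder of amplitude $W$ can replace the exponentially small $T_0$ by $\lambda E_F(W/E_F)^{3/2+o(1)}$, and it can do no more. Phillips's claim thus takes a quantitative form: a pairing temperature of order $\lambda E_F$ requires disorder of order $E_F$. Organization suffices to reach the optimum, and randomness is not needed.

These theorems concern the mean-field onset of pairing for a spherical Fermi surface with static screening. In a random sample, the optimal regions are very rare, and phase coherence may set in at a much lower temperature. The theorems do not explain the cuprate phase diagram. Without screening, we have shown only that the exponent lies between 1 and 3/2, and its value in two dimensions remains open.
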